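\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\sc $N=2$ Gauge Mediation without Tachyons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Abstract}

\noindent
We construct a theory of gauge mediation in which the gauge, messenger and secluded sectors all have $N=2$ supersymmetry, gauginos get Dirac masses, and every adjoint and secluded scalar has a positive squared mass. The theory lives on a circle of radius $R$. Supersymmetry is broken spontaneously by Fayet--Iliopoulos terms of two $U(1)$'s that point in different directions of $SU(2)_R$, and no further spurion is used. We find the Coulomb branch potential in closed form, at leading order in the Fayet--Iliopoulos terms. In the most symmetric model, with messenger mass $m$, all its scalars have positive squared masses if and only if $\kappa\cosh^2(\pi mR)>1$, where $\kappa$ is a loop factor. For Standard Model couplings this means $mR\gtrsim1$. The vacuum persists on an open set of parameters, where it is located by the Fermat point of the triangle of Fayet--Iliopoulos vectors, so no cancellation has to be arranged. We also derive a lower bound on the tunneling action. A renormalizable four-dimensional version exists in a narrow window of messenger masses.

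\section{\sc Introduction}
\label{introduction}

Dirac gaugino masses~\cite{Fayet,FNW} feed into sfermion masses only through finite and flavor-blind loops. They require a chiral adjoint for each gauge factor, and a natural reason for these fields to exist is that the gauge sector has $N=2$ supersymmetry. Antoniadis, Benakli, Delgado and Quir\'os~\cite{ABDQ} built a theory of gauge mediation on this idea. Their messengers are hypermultiplets of mass $M$, charged under a secluded $U(1)$ with a Fayet--Iliopoulos (FI) term. Gauginos obtain Dirac masses $m^D\sim(\alpha/4\pi)D/M$. A Higgs hypermultiplet automatically gives a Standard Model (SM) like Higgs boson, a property developed further in Ref.~\cite{BGW}.

The $N=2$ sector of that theory does not by itself have the required vacuum, for two reasons. First, the messengers give the two real components of each adjoint scalar opposite squared masses, larger than $(m^D)^2$ by an inverse loop factor. This is now called the $m_D$--$b_M$ problem~\cite{CGPS}. Second, the scalar of the secluded vector multiplet has a one-loop potential with no local minimum. In Ref.~\cite{ABDQ} these scalars are lifted by an additional $F$-term spurion, whose couplings are assumed. Such large adjoint masses tend to drive the sfermions tachyonic~\cite{Vestiges}.

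Several cures for the first problem are known. One can use messenger couplings that violate $N=2$ supersymmetry~\cite{BG}, or tune messenger mixings at the percent level~\cite{CGPS}. One can avoid tuning by making the adjoint a Goldstone superfield~\cite{GoGa}. Closest to our work, Nakano, Sato, Seto and Yamashita~\cite{NSSY} obtained the Dirac mass from a five-dimensional Chern--Simons term on an orbifold, and observed that gauge invariance then forbids the dangerous operator. We shall use this idea. The constructions of Refs.~\cite{GoGa,NSSY} have $N=1$ supersymmetry in four dimensions, take the $D$-term as an input, and leave the pseudoscalar adjoint to be lifted by further radiative corrections.

The second problem is specific to extended supersymmetry. Abelian $N=2$ vector multiplets with FI terms that are parallel in $SU(2)_R$ cannot have a strict supersymmetry breaking minimum~\cite{MOOP,JS}. Marsano, Ooguri, Ookouchi and Park~\cite{MOOP} showed that non-parallel terms can evade this obstruction, and we use their observation as well. They adjust electric and magnetic FI terms to stabilize a chosen point on the Coulomb branch of pure $SU(3)$, where only an abelian group survives. Other metastable vacua rely on strong dynamics~\cite{Arai}, on explicit breaking to $N=1$~\cite{AR}, or on suitably curved scalar manifolds~\cite{LSS}.

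In this paper we solve both problems in one weakly coupled theory, keeping $N=2$ supersymmetry and using only FI terms to break it. The secluded group is $U(1)^2$, which is the smallest possible by the results just quoted. The messengers propagate on a circle, and the secluded scalars are fully dynamical. We find a vacuum with unbroken SM gauge group and Dirac gauginos, in which all scalars of the vector multiplets have positive squared masses. Beyond a messenger mass somewhat above the compactification scale, no adjustment is needed. To our knowledge no $N=2$ theory of gauge mediation with these properties was known. Like the vacuum analysis of Ref.~\cite{ABDQ}, ours is carried out in global supersymmetry.

The paper is organized as follows. Section~\ref{model} defines the model and derives its potential, its spectrum and the condition for stability. Section~\ref{vacuum} studies the potential far from the origin and for general parameters. Section~\ref{electroweak} treats the Higgs sector. Section~\ref{phenomenology} discusses higher order corrections and gives an example, and section~\ref{conclusion} contains our conclusions. In appendix~A we bound the tunneling action.

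\section{\sc The model structure}
\label{model}

Consider a five-dimensional gauge theory with eight supercharges on a circle of radius $R$. In four-dimensional language each vector multiplet contains an $SU(2)_R$ triplet $\vec D$ of auxiliary fields and a complex scalar
\begin{equation}
z=\sigma+i\eta .
\end{equation}
Here $\sigma$ is the real five-dimensional scalar and $\eta=A_5$ is the Wilson line. We absorb the gauge couplings into these fields. The theory contains:
\begin{itemize}
\item The vector multiplets of $U(1)_Y$, $SU(2)$ and $SU(3)$, labelled by $a=1,2,3$.
\item A secluded $U(1)^2$. We describe it by three abelian multiplets, labelled by $k=A,B,C$, whose sum vanishes: $\sum_kz_k=0$ and $\sum_k\vec D_k=0$.
\item Three sets of $n=5\mathcal N$ hypermultiplets with real mass $m>0$. Set $k$ has unit charge under the multiplet $k$. Sets $B$ and $C$ are SM singlets. Set $A$ contains the messengers, $\mathcal N/2$ copies of $\mathbf 5+\bar{\mathbf 5}$, with $\mathcal N$ even.
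\item A Higgs hypermultiplet, and $N=1$ quarks and leptons on a three-brane. They are neutral under the secluded group.
\end{itemize}
Since the multiplicities in the three sets are even, they require no bare Chern--Simons term, and we include none.

On the Coulomb branch, where $z$ lies in the Cartan subalgebra, the two-derivative Lagrangian of the zero modes contains~\cite{APT}
\begin{equation}
\mathcal L\supset-\frac12\,\partial_\mu z^Th(z)\,\partial^\mu\bar z-\Phi,
\qquad
\Phi=\vec\xi^{\;T}\vec D-\frac12\,\vec D^{\,T}h(z)\,\vec D .
\label{lag}
\end{equation}
The matrix $h$ of inverse squared couplings is the real part of the Hessian of the prepotential. A scalar product in $SU(2)_R$ is understood. The FI terms $\vec\xi$ are invariant under all eight supercharges, whatever their directions. At order $\xi^2$ the potential is
\begin{equation}
V(z)=\max_{\vec D}\,\Phi=\frac12\,\vec\xi^{\;T}h(z)^{-1}\vec\xi .
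\label{Vmax}
\end{equation}

We start from the most symmetric parameters, and will relax this choice in section~\ref{vacuum}:
\begin{equation}
\vec D^{\,T}h(0)\vec D=\frac1{g_0^2}\sum_k\vec D_k^2+\sum_a\frac{\vec D_a^2}{g_a^2},
\qquad
\vec\xi^{\;T}\vec D=\xi\sum_k\vec e_k\cdot\vec D_k .
\label{symmetric}
\end{equation}
The $\vec e_k$ are coplanar unit vectors at $120^\circ$ to each other, and the couplings are renormalized at the scale of the soft masses. Kinetic mixing with hypercharge is forbidden, in the gauge and messenger sectors, by SM charge conjugation. At the origin the maximum in (\ref{Vmax}) is reached at
\begin{equation}
\vec D^0_k=d\,\vec e_k,\qquad \vec D^0_a=0,\qquad d=g_0^2\xi>0,\qquad V_0\equiv V(0)=\frac{3d^2}{2g_0^2}.
\end{equation}

When the SM couplings are switched off, the secluded sector is invariant under permutations of $A,B,C$ combined with $SU(2)_R$ rotations. The exchange $B\leftrightarrow C$, combined with a rotation by $\pi$ about $\vec e_A$, survives the SM gauging. Unless otherwise stated we take $\vec e_A=(0,0,1)$, the direction of the $D$-term of the supersymmetry preserved by the brane. This exchange is then a $\mathbb Z_4$ $R$-symmetry, which forbids Majorana gaugino masses.

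We now compute $h(z)$. Label the $3n$ hypermultiplets by $i$. Let $q_i$ be their charge vectors and $\vec e_i$ the unit vector of the set they belong to, and put $w_i=m+q_i\cdot z$ and $D_i=|q_i\cdot\vec D|$. At Kaluza--Klein (KK) level $j$ the Dirac fermion has mass $M_j=w_i+ij/R$, and the two complex scalars have squared masses $|M_j|^2\pm D_i$. Their one-loop energy is
\begin{equation}
U_i=-\frac1{8\pi^2}\int_0^\infty\frac{d\tau}{\tau^3}\,(\cosh\tau D_i-1)\sum_{j\in\mathbb Z}e^{-\tau|M_j|^2}.
\label{U}
\end{equation}
Its term of order $D_i^2$ is $(D_i^2/8\pi^2)\sum_j\log|M_j|$, up to a $z$-independent renormalization of $h$. The product formula for the hyperbolic sine turns the sum into ${\rm Re}\,f(w_i)$ plus a constant, where
\begin{equation}
f(w)=\log\sinh(\pi Rw).
\label{f}
\end{equation}
Comparing with (\ref{lag}) gives
\begin{equation}
h(z)=h(0)-\frac1{4\pi^2}\sum_iq_iq_i^T\Delta_i+\delta h_{\rm SM}(z),
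\qquad
\Delta_i={\rm Re}\,f(w_i)-f(m).
\label{h}
\end{equation}
The term $\delta h_{\rm SM}$ comes from the gauge and Higgs multiplets, with an infrared cutoff at the soft masses. It has entries only in the SM block, and we shall not need its form. The prepotential has no perturbative corrections beyond one loop~\cite{prepotential}, so the hypermultiplet term in (\ref{h}) holds to all orders in the bulk couplings.

Put $\vec D=\vec D^0+\vec E$ and use $\vec\xi=h(0)\vec D^0$ and $\delta h_{\rm SM}\vec D^0=0$. We find
\begin{equation}
\Phi-V_0=\frac{d^2}{8\pi^2}\sum_i\Delta_i+\vec J^{\,T}\vec E-\frac12\vec E^{\,T}h(z)\vec E,
\qquad
\vec J=\frac d{4\pi^2}\sum_i\Delta_i\,q_i\,\vec e_i .
\label{Phi}
\end{equation}
Maximizing over $\vec E$, we obtain the potential on the whole Coulomb branch:
\begin{equation}
V(z)=V_0+\frac{d^2}{8\pi^2}\sum_i\Delta_i+\frac12\,\vec J^{\,T}h(z)^{-1}\vec J .
\label{master}
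\end{equation}
The second term is the real part of a holomorphic function, so any masses it gives come in opposite pairs. The third is non-negative but carries one more loop factor. Stability requires the third term to dominate wherever the second is negative.

To expand (\ref{master}), let $s_i=q_i\cdot\sigma$. The SM generators are traceless on the messengers, and hence
\begin{equation}
\sum_iq_i=0,\qquad
\sum_is_i^2=n\sum_k\sigma_k^2+\sum_aT_a\sigma_a^2 ,
\label{sums}
\end{equation}
with $T_a=k_a\mathcal N/2$, $k_1=5/3$ and $k_2=k_3=1$. The first relation removes all tadpoles. With $f'$ and $f''$ evaluated at $m$, the second term of (\ref{master}) starts as
\begin{equation}
\frac{d^2f''}{16\pi^2}\Big[n\sum_k(\sigma_k^2-\eta_k^2)+\sum_aT_a(\sigma_a^2-\eta_a^2)\Big].
\label{second}
\end{equation}
For the third term we introduce the vectors $\vec v_k=\sigma_k\vec e_k-\frac13\sum_l\sigma_l\vec e_l$. From $\vec e_k\cdot\vec e_l=-1/2$ for $k\neq l$ and $\sum_k\sigma_k=0$, they satisfy
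\begin{equation}
\sum_k\vec v_k=0,\qquad \vec v_k\cdot\vec e_k=\frac{\sigma_k}2,\qquad \sum_k\vec v_k^{\,2}=\frac12\sum_k\sigma_k^2 .
\label{v}
\end{equation}
To first order $\Delta_i=f's_i$. Since $\sum_k\vec E_k=0$, we can write
\begin{equation}
\vec J^{\,T}\vec E=\frac{df'}{4\pi^2}\Big[n\sum_k\vec v_k\cdot\vec E_k+\sum_aT_a\,\sigma_a\,\vec e_A\cdot\vec E_a\Big].
\label{Jlin}
\end{equation}
The third term of (\ref{master}) therefore starts as
\begin{equation}
\frac12\left(\frac{df'}{4\pi^2}\right)^2\Big[\frac{g_0^2n^2}2\sum_k\sigma_k^2+\sum_ag_a^2T_a^2\sigma_a^2\Big].
\label{third}
\end{equation}
The first sum is where the non-parallel FI terms matter. If the $\vec e_k$ were collinear, $\vec v_k$ would vanish for some non-zero $\sigma_k$.

Define the loop factors
\begin{equation}
\epsilon_a=\frac{g_a^2T_a}{8\pi^2}=k_a\mathcal N\frac{\alpha_a}{4\pi},\qquad
\epsilon_0=\frac{g_0^2n}{8\pi^2},\qquad
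\kappa=\min(2\epsilon_0,4\epsilon_1,4\epsilon_2,4\epsilon_3).
\end{equation}
Normalizing the fields with (\ref{lag}), we read from (\ref{second}) and (\ref{third})
\begin{align}
m^2_{\eta,a}&=-\epsilon_ad^2f'', & m^2_{\sigma,a}&=4\epsilon_a^2d^2f'^2-m^2_{\eta,a},\nonumber\\
m^2_{\eta,0}&=-\epsilon_0d^2f'', & m^2_{\sigma,0}&=2\epsilon_0^2d^2f'^2-m^2_{\eta,0}.
\label{masses}
\end{align}
Gauge invariance extends the first line from the Cartan subalgebra to the full adjoint. The second line gives the masses of the four real secluded scalars, in degenerate pairs.

The last term of (\ref{Jlin}) is the bosonic part of the supersoft operator. This operator gives the gaugino a Dirac mass $m^D_a$ and the scalar a squared mass $4(m^D_a)^2$~\cite{FNW}, so that
\begin{equation}
m^D_a=\epsilon_a\,d\,f'=k_a\mathcal N\frac{\alpha_a}{4\pi}\sum_{j\in\mathbb Z}\frac{d}{m+ij/R}.
\label{mD}
\end{equation}
As a check, the last expression, with $j$ and $-j$ paired, is the result of Ref.~\cite{ABDQ} summed over KK levels. In the KK sum considered there, the separation of the branes is along the direction of the tower and all the masses are real. Here the two directions are orthogonal in the complex mass plane.

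So far we have used only that $f$ is holomorphic and real on the real axis. For any such $f$, all the squared masses (\ref{masses}) are positive if and only if
\begin{equation}
0<-f''<\kappa f'^2 .
\label{criterion}
\end{equation}
A single four-dimensional mass, as in Ref.~\cite{ABDQ}, gives $f=\log w$. Then $-f''=f'^2$, and (\ref{criterion}) fails at weak coupling. For the function (\ref{f}), set $x=\pi mR$ and $\Lambda=\pi Rd$. The spectrum is
\begin{align}
m^D_a&=\epsilon_a\Lambda\coth x,\nonumber\\
m^2_{\eta,a}&=\frac{\epsilon_a\Lambda^2}{\sinh^2x}, &
m^2_{\sigma,a}&=(4\epsilon_a\cosh^2x-1)\,m^2_{\eta,a},\nonumber\\
m^2_{\eta,0}&=\frac{\epsilon_0\Lambda^2}{\sinh^2x}, &
m^2_{\sigma,0}&=(2\epsilon_0\cosh^2x-1)\,m^2_{\eta,0}.
\label{spectrum}
\end{align}
We arrive at our main result. \emph{At order $\xi^2$, all adjoint and secluded scalars have positive squared masses if and only if}
\begin{equation}
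\kappa\cosh^2(\pi mR)>1 .
\label{main}
\end{equation}

The reason is visible in $f=\pi Rw+\log(1-e^{-2\pi Rw})-\log2$. The linear term is the local Chern--Simons interaction. It produces $m^D_a$ and the positive masses of all the $\sigma$'s. The Wilson lines get their masses only from hypermultiplets that wind around the circle, and these contributions are positive and exponentially small. The missing loop factor is thus supplied by a logarithmically large $mR$.

The criterion (\ref{criterion}) also gives a renormalizable model in four dimensions. Replace each KK tower by two hypermultiplets of masses $m\pm i\nu$. Then $f=\log(w^2+\nu^2)$, and (\ref{criterion}) becomes
\begin{equation}
1-2\kappa<\frac{\nu^2}{m^2}<1 .
\label{window}
\end{equation}
In this window the four-dimensional $N=2$ theory has Dirac gauginos and a strict minimum at the origin of its Coulomb branch. The window is only a few percent wide. It is the extra dimension that removes this tuning.

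\section{\sc Vacuum structure}
\label{vacuum}

\vspace{.3cm}\noindent{\large\sc Large fields}

\noindent
We first show that the origin is the lowest point of a region of size comparable to $m$. Choose $0<\rho<m$. Let $\Omega$ be the part of the Coulomb branch where $|s_i|\le\rho$ for all $i$, with arbitrary Wilson lines. Weak coupling in $\Omega$ means that
\begin{equation}
c^{-1}h(0)\le h(z)\le c\,h(0)
\label{weak}
\end{equation}
for a constant $c$ of order one. We assume
\begin{equation}
\kappa\,\pi R\rho\le c,\qquad S\equiv\sinh^2\pi R(m-\rho)>\frac c\kappa .
\label{assume}
\end{equation}

By (\ref{Vmax}), any trial value of $\vec E$ in (\ref{Phi}) gives a lower bound on $V$. We take
\begin{equation}
\vec E_k=2t\,\vec v_k,\qquad \vec E_a=t\,\sigma_a\,\vec e_A,\qquad 0\le t\le\frac d{2\rho}.
\label{trial}
\end{equation}
Equations (\ref{sums}) and (\ref{v}) give $\vec e_i\cdot(q_i\cdot\vec E)=ts_i$ and
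\begin{equation}
\vec E^{\,T}h(0)\vec E=t^2\Big[\frac2{g_0^2}\sum_k\sigma_k^2+\sum_a\frac{\sigma_a^2}{g_a^2}\Big]\le\frac{t^2}{2\pi^2\kappa}\sum_is_i^2 .
\end{equation}
Therefore
\begin{equation}
V-V_0\ge\frac d{8\pi^2}\sum_i(d+2ts_i)\,\Delta_i-\frac{c\,t^2}{4\pi^2\kappa}\sum_is_i^2 .
\label{step}
\end{equation}
The coefficients $d+2ts_i$ are non-negative. Since $|\sinh w|\ge\sinh{\rm Re}\,w$, we may replace $\Delta_i$ by the smaller quantity $\bar\Delta_i=f(m+s_i)-f(m)$. On $[m-\rho,\infty)$ we have $f'\ge\pi R$ and $f''\ge-\pi^2R^2/S$, which imply
\begin{equation}
s_i\bar\Delta_i\ge\pi R\,s_i^2,\qquad
\bar\Delta_i\ge f'(m)\,s_i-\frac{\pi^2R^2}{2S}\,s_i^2 .
\end{equation}
Using $\sum_is_i=0$, we conclude that
\begin{equation}
V-V_0\ge K(t)\sum_is_i^2,\qquad
K(t)=\frac1{16\pi^2}\left(4t\Lambda-\frac{4ct^2}\kappa-\frac{\Lambda^2}S\right).
\label{K}
\end{equation}
The choice $t=\kappa\Lambda/2c$ is allowed by the first condition in (\ref{assume}). It yields
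\begin{equation}
V-V_0\ge\frac{\Lambda^2}{16\pi^2}\left(\frac\kappa c-\frac1S\right)\sum_is_i^2\ge0\qquad\text{in }\Omega .
\label{global}
\end{equation}
If $\sigma=0$, then (\ref{master}) shows that $V>V_0$ unless all the holonomies $e^{2\pi iRq_i\cdot\eta}$ are trivial. So the origin is the unique minimum in $\Omega$, up to large gauge transformations. In particular, no Wilson line that breaks color competes with it.

Outside $\Omega$ the hypermultiplets can become light, condense and lower the energy. The vacuum is therefore metastable. In appendix~A we use (\ref{K}) to bound its decay, including the directions of the squarks and sleptons.

\vspace{.5cm}\noindent{\large\sc General parameters}

\noindent
The symmetric choice (\ref{symmetric}) is not needed. Take arbitrary triplets $\vec\xi_k$, arbitrary masses $m_k>0$ for the three sets, and a secluded kinetic form $\sum_kh^0_k\vec D_k^2$ with $h_k^0>0$. These forms fill an open set in the space of all kinetic terms for $U(1)^2$. The point $z_a=0$ is still stationary in the SM directions, because the generators are traceless. There, imposing $\sum_k\vec D_k=0$ with a multiplier $\vec y$,
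\begin{equation}
V=\min_{\vec y}\sum_k\frac{|\vec\xi_k-\vec y|^2}{2h_k},\qquad
\vec D_k=\frac{\vec\xi_k-\vec y}{h_k}.
\end{equation}

First drop the winding terms, of order $e^{-2\pi R(m_k+\sigma_k)}$. Then $h_k=h^0_k-nR\sigma_k/4\pi$, so the fields $\sigma_k$ vary the $h_k$ freely at fixed sum $H=\sum_kh_k^0$. Note that $V$ is then a maximum of functions affine in $\sigma$, and hence convex. For $h_k>0$ the Cauchy--Schwarz inequality gives
\begin{equation}
V\ge\frac1{2H}\min_{\vec y}\Big(\sum_k|\vec\xi_k-\vec y|\Big)^2 .
\label{fermat}
\end{equation}
The point $\vec y_F$ that minimizes the total distance to the vertices of a triangle is its Fermat point. Suppose that the triangle $\vec\xi_A,\vec\xi_B,\vec\xi_C$ has all its angles smaller than $120^\circ$. Then $\vec y_F$ is in the interior, and the three sides are seen from it under angles of $120^\circ$. Put $\ell_k=|\vec\xi_k-\vec y_F|>0$ and $\ell=\sum_k\ell_k$. The bound (\ref{fermat}) is attained at $h_k=H\ell_k/\ell$, that is at
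\begin{equation}
R\,\sigma_k^*=\frac{4\pi H}n\left(\frac{h^0_k}H-\frac{\ell_k}\ell\right).
\label{shift}
\end{equation}
At this point the three $\vec D_k$ have the same length $d=\ell/H$ and are at $120^\circ$. The configuration that we imposed in section~\ref{model} is thus selected by the dynamics.

We can now repeat the derivation of (\ref{master}) around $\sigma^*$. The second term vanishes, since $f$ is linear and $\sum_iq_i=0$. The third is positive definite in $\sigma-\sigma^*$ at quadratic order, by (\ref{v}) and (\ref{Jlin}). The minimum is therefore non-degenerate in $\sigma$.

Finally we restore the winding terms. At fixed $R$, $h_k^0$ and $\vec\xi_k$ they tend to zero, together with their derivatives, as the $m_k$ grow. By the implicit function theorem the non-degenerate minimum in $\sigma$ persists once all $R(m_k+\sigma^*_k)$ are large enough. The potential is even in $\eta$, and its term quadratic in $\eta$ is
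\begin{equation}
-\frac1{16\pi^2}\sum_iD_i^2\,f''(w_i)\,(q_i\cdot\eta)^2 ,
\end{equation}
which is positive definite because $f''<0$. The SM masses are given by (\ref{spectrum}), with $m$ replaced by $m_A+\sigma_A$ and $d$ by $|\vec D_A|$.

\emph{Every FI triangle with angles below $120^\circ$ therefore gives a vacuum in which all adjoint and secluded scalars have positive squared masses, provided the hypermultiplets are heavy enough.} The $\mathbb Z_4$ $R$-symmetry is kept by taking the parameters symmetric under $B\leftrightarrow C$ alone.

\section{\sc Electroweak breaking}
\label{electroweak}

In Ref.~\cite{ABDQ} the adjoint scalars are much heavier than the gauginos and decouple from the Higgs potential. Here $m_{\sigma,a}\simeq2m^D_a$, and their exchange must be kept~\cite{FNW}. Let $\vec P_a$ be the triplet of Higgs bilinears that sources $\vec D_a$. For $\mu\ll m^D_a$, the terms involving $\vec P_a$ or $\sigma_a$ are
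\begin{equation}
\frac{g_a^2}2\left(\vec P_a+\frac{2m^D_a}{g_a^2}\,\sigma_a\vec e_A\right)^2-\frac{m^2_{\eta,a}}{2g_a^2}\,\sigma_a^2 .
\end{equation}
Eliminating $\sigma_a$ leaves
\begin{equation}
\frac{g_a^2}2\left[\vec P_a^2-(1+r_a)(\vec e_A\cdot\vec P_a)^2\right],
\qquad r_a=\frac1{4\epsilon_a\cosh^2x-1}.
\end{equation}
For the neutral components define $\vec p=(2\,{\rm Re}H_1H_2,\ 2\,{\rm Im}H_1H_2,\ |H_1|^2-|H_2|^2)$. The quartic potential is then
\begin{equation}
V_4=\frac{g_1^2+g_2^2}8\left(|H_1|^2+|H_2|^2\right)^2-\frac{g_1^2(1+r_1)+g_2^2(1+r_2)}8\,(\vec e_A\cdot\vec p)^2 .
\label{quartic}
\end{equation}

The first term is the quartic of Ref.~\cite{ABDQ}, which gives a SM-like Higgs with tree-level mass $m_Z$. Suppose that $\vec e_A\cdot\vec p=0$ in the vacuum. The second term then vanishes to second order along the whole ray through the vacuum, and can shift only the masses of modes orthogonal to that ray. So $m_h=m_Z$ and the alignment of the light Higgs both survive.

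For the $R$-symmetric choice $\vec e_A=(0,0,1)$ this happens at $\tan\beta=1$. For $\vec e_A=(0,1,0)$ it happens for real expectation values at every $\tan\beta$. The second choice leaves the bulk analysis unchanged, since it is an $SU(2)_R$ rotation of the first, but the matter couplings then break the $R$-symmetry that protects the Dirac nature of the gauginos. As in Ref.~\cite{ABDQ}, the parameters $\mu$ and $m_3^2$ need a separate origin, and the observed Higgs mass requires radiative corrections.

\section{\sc Some phenomenological aspects}
\label{phenomenology}

\vspace{.3cm}\noindent{\large\sc Higher orders}

\noindent
The minimum is non-degenerate, so it survives sufficiently small corrections. Two kinds of correction deserve attention.

The first kind comes from higher powers of $d$. Poisson resummation of the sum in (\ref{U}) gives
\begin{equation}
\sum_je^{-\tau|M_j|^2}=R\sqrt{\frac\pi\tau}\;e^{-\tau({\rm Re}\,w)^2}\sum_{l\in\mathbb Z}e^{-\pi^2R^2l^2/\tau}\cos(2\pi Rl\,{\rm Im}\,w).
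\end{equation}
All the Fourier coefficients are positive. The one-loop curvature along the Wilson lines is therefore positive to all orders in $d$, as long as $d<m^2$. The term $l=0$ contributes $-Rd^4/[384\pi({\rm Re}\,w)^3]$ at order $d^4$. This shifts $m^2_{\sigma,a}$ by $-\epsilon_a\pi Rd^4/4m^5$, and similarly for the secluded scalars. When (\ref{main}) holds with some margin, the shift is negligible for $d^2\ll\kappa Rm^5$.

The second kind comes from loops of light fields. They are of relative order $\alpha/\pi$ for $m^2_\sigma$, but can compete with the small $m^2_\eta$. For the non-abelian factors we can compute them in the limit where they matter, $m_\eta\ll m^D$. In a background $\eta$, the component along a root $\beta$ has three bosonic states of squared mass $y=(\beta\cdot\eta)^2$, one of squared mass $y+4(m^D)^2$, and four fermionic states of squared mass $y+(m^D)^2$. The term linear in $y$ in its one-loop energy is
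\begin{equation}
\frac y2\int\frac{d^4p}{(2\pi)^4}\left[\frac3{p^2}+\frac1{p^2+4(m^D)^2}-\frac4{p^2+(m^D)^2}\right]=\frac{y\,(m^D)^2\log4}{8\pi^2}.
\end{equation}
Summing over the roots gives $\delta m^2_{\eta,a}=C_G(\alpha_a/\pi)(m^D_a)^2\log4$, where $C_G$ is the adjoint Casimir. This is positive, and has the form of the supersoft sfermion masses~\cite{FNW}.

The secluded Wilson lines have no light charged fields. The hypercharge Wilson line couples to the Higgs multiplet. We estimate the resulting shift of $m_{\eta,1}^2$ to be $g_1^2/16\pi^2$ times the squared Higgs soft masses, up to a logarithm, and we have not computed it. In the full theory, $mR$ should therefore not be so large that $m^2_{\eta,1}$ in (\ref{spectrum}) falls below this size.

\vspace{.5cm}\noindent{\large\sc An example}

\noindent
Take $\mathcal N=2$ and $g_0^2=0.4$, with $k_a\alpha_a=1/58,\ 1/30,\ 1/12$. Then $\epsilon_0\simeq0.05$ and $\kappa=4\epsilon_1\simeq0.011$. The condition (\ref{main}) reads
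\begin{equation}
mR>0.94 .
\end{equation}
For $mR=1.7$ and $\Lambda=750$ TeV, the bino, wino and gluino have Dirac masses of about $2$, $4$ and $10$ TeV. The scalars $\sigma_a$ are twice as heavy. The pseudoscalars have masses of about $0.4$, $0.5$ and $0.8$ TeV, before the positive gauge corrections to the last two.

The example is not sensitive to the secluded parameters. According to (\ref{shift}), a ten percent mismatch between $h_k^0/H$ and $\ell_k/\ell$ moves $\sigma_k$ by about $0.3/R$, which leaves the effective value of $mR$ well above the threshold.

For the lifetime take $1/R=10^8$ GeV, so that $d\simeq2.4\times10^{13}$ GeV$^2$, and use $\rho=0.4/R$ and $c=3$. Then $S\simeq880$ and $c/\kappa\simeq270$. Both entries in the bound (\ref{B}) of the appendix exceed $10^3$, well above the value of about $400$ required by the age of the universe.

\section{\sc Conclusions}
\label{conclusion}

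We have shown that the $N=2$ gauge mediation of Ref.~\cite{ABDQ} can be given a vacuum without any additional source of supersymmetry breaking. Compared with that theory, and with the later cures of the adjoint tachyon, the present one has the following features:
\begin{itemize}
\item The gauge, messenger and secluded sectors keep $N=2$ supersymmetry, which is broken only spontaneously.
\item The adjoint scalars, pseudoscalars included, and the secluded scalars are all stabilized by the same loop that gives the Dirac masses. The precise condition is (\ref{main}).
\item No tuning is involved. The $D$-terms arrange themselves around the Fermat point of the FI triangle.
\item The potential is controlled over a region of size comparable to the messenger mass, and the estimate of the tunneling action is replaced by an inequality.
\end{itemize}

Some questions remain open. We have kept $R$ fixed and ignored gravity. Constant FI terms that are not parallel cannot be coupled directly to supergravity~\cite{JS}, so a completion would have to generate them dynamically. The Higgs spectrum of Ref.~\cite{ABDQ} is only partly retained, as explained in section~\ref{electroweak}. Finally, we have not studied gauge coupling unification or a fit of the Higgs mass.

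\appendix
\section{\sc Tunneling probability}

The decay rate per unit volume is proportional to $e^{-\mathcal B}$, where $\mathcal B$ is the Euclidean action of the bounce~\cite{Coleman}. We bound $\mathcal B$ for the symmetric model by comparing the potential with a negative quartic. Sato and Takimoto~\cite{ST} obtained general bounds of this type.

We consider bounces of the four-dimensional two-derivative scalar action in which $z$ lies on the Coulomb branch whenever all $|s_i|\le\rho$. For larger $|s_i|$ we use only that the potential and the kinetic energy are non-negative, as they are in global supersymmetry. We include the squarks, sleptons and Higgs scalars, denoted collectively by $Q$, and neglect the electroweak scale. We do not cover non-commuting adjoint backgrounds, or bubbles smaller than $R$.

The light scalars add $\sum_a\vec P_a\cdot\vec D_a$ to $\Phi$, where $\vec P_a$ now includes the sfermions. Their $F$-terms and positive soft masses only increase the potential. With the trial value (\ref{trial}), the inequality (\ref{K}) becomes
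\begin{equation}
V-V_0\ge K(t)\sum_is_i^2+t\sum_a\sigma_a\,\vec e_A\cdot\vec P_a .
\label{KP}
\end{equation}
The last term is at least $-t\sum_a\sqrt{C_a}\,|\sigma_a||Q|^2$. Here $|Q|^2$ is summed over all light scalars, and $C_a=1,\frac14,\frac13$ is the largest squared eigenvalue of a normalized generator. We now choose $t=\Lambda/2S$, which is allowed by (\ref{assume}) and gives
\begin{equation}
K=\frac{\Lambda^2}{16\pi^2S}\left(1-\frac c{\kappa S}\right)>0 .
\end{equation}
Using (\ref{sums}) and minimizing (\ref{KP}) over $|\sigma_a|$, we find in $\Omega$
\begin{equation}
V-V_0\ge-\lambda|Q|^4,\qquad
\lambda=\frac{t^2}{4K}\sum_a\frac{C_a}{T_a}=\frac{71\pi^2}{30\,\mathcal N\,(S-c/\kappa)} .
\end{equation}
Outside $\Omega$ we have $V-V_0\ge-V_0$. With $u=\min(\rho,\max_i|s_i|)$, it follows that everywhere
\begin{equation}
V-V_0\ge-\lambda|Q|^4-\frac{V_0}{\rho^4}\,u^4 .
\label{envelope}
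\end{equation}

Write $\mathcal B=\mathcal T+\mathcal W$, where $\mathcal T$ is the integral of the kinetic terms and $\mathcal W=\int d^4x\,(V-V_0)$. The bounce is stationary under rescalings of the coordinates, so $\mathcal T+2\mathcal W=0$. Hence
\begin{equation}
\mathcal B=\frac{\mathcal T}2=-\mathcal W .
\label{virial}
\end{equation}
Let $\mathcal T_Q$ and $\mathcal T_z$ be the contributions of $Q$ and $z$ to $\mathcal T$, and let $\gamma^2=\max_iq_i^Th(0)^{-1}q_i$. In the example of section~\ref{phenomenology}, $\gamma^2=\frac23g_0^2+\frac13g_3^2+\frac19g_1^2\simeq0.63$. The gradient of $u$ vanishes outside $\Omega$. The Cauchy--Schwarz inequality and (\ref{weak}) then give
\begin{equation}
\int d^4x\,(\partial u)^2\le2c\gamma^2\,\mathcal T_z,\qquad
\int d^4x\,(\partial|Q|)^2\le\mathcal T_Q .
\end{equation}
The sharp Sobolev inequality in four dimensions~\cite{Sobolev} states that, for a function $\varphi$ vanishing at infinity,
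\begin{equation}
\int d^4x\,\varphi^4\le\frac3{32\pi^2}\left(\int d^4x\,(\partial\varphi)^2\right)^2 .
\end{equation}
We apply it to $u$ and to $|Q|$. With $\bar\lambda=\max(\lambda,\,4c^2\gamma^4V_0/\rho^4)$, Eqs.~(\ref{envelope}) and (\ref{virial}) imply
\begin{equation}
\mathcal B=-\mathcal W\le\frac{3\bar\lambda}{32\pi^2}\left(\mathcal T_Q^2+\mathcal T_z^2\right)\le\frac{3\bar\lambda}{8\pi^2}\,\mathcal B^2 .
\end{equation}
A non-trivial bounce has $\mathcal B>0$, and so
\begin{equation}
\mathcal B\ge\min\left\{\frac{80}{71}\,\mathcal N\left(\sinh^2\pi R(m-\rho)-\frac c\kappa\right),\ \ \frac{4\pi^2g_0^2}{9c^2\gamma^4}\,\frac{\rho^4}{d^2}\right\}.
\label{B}
\end{equation}
The first entry controls decay along the sfermion and Higgs directions, and grows exponentially with $mR$. The second controls decay towards light hypermultiplets. It has the scaling $m^4/d^2$ estimated in Ref.~\cite{ABDQ}, now as a lower bound that holds for any number of fields and needs no model for the shape of the barrier.

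\end{document}
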